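# A short proof of the treewidth characterisation of symmetric algebraic circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawar, Pago and Seppelt characterised the polynomials with symmetric circuits of polynomial orbit size as the linear combinations of homomorphism polynomials of bounded treewidth. We give a short, self-contained proof. A halving argument shows that every gate has a small support. One averaging identity and Newton's identities then handle all gates. We also show that the published statement needs a correction when the numbers of rows and columns are super-polynomially far apart, and we determine exactly when it holds as printed.

## 1. Introduction

### Definitions

Let $n,m\ge1$, and let $U=[n]\sqcup[m]$ be the set of *rows* and *columns*. The group $\Gamma=\mathrm{Sym}_n\times\mathrm{Sym}_m$ acts on $U$, and hence on the rational polynomials in the variables $x_{ij}$ ($i\in[n]$, $j\in[m]$).

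A *pattern* is a bipartite multigraph $F$ with a designated row side and column side. **All maps into $U$ are assumed to respect sides.** For $h\colon V(F)\to U$ put
$$x^h=\prod_{ab\in E(F)}x_{h(a)h(b)},\qquad\text{and let}\qquad \hom_F=\sum_{h\colon V(F)\to U}x^h .$$

A *$w$-decomposition* of $F$ is a tree whose nodes carry *bags* of at most $w$ vertices of $F$. Each edge must lie in a bag, and the bags containing any given vertex must form a nonempty subtree. So $F$ has a $w$-decomposition exactly when its treewidth is less than $w$. Let $\mathfrak T^w_{n,m}$ be the $\mathbb Q$-span of the polynomials $\hom_F$ of such patterns.

A *circuit* is a directed acyclic multigraph with one output gate. Its inputs carry distinct variables or rational constants, and its other gates are sums and products of any fan-in. It is *symmetric* if the action of each $\pi\in\Gamma$ on the inputs extends to an automorphism of the circuit. The *orbit* of a gate is the set of its images under these automorphisms. The *orbit size* of the circuit is the size of its largest orbit. Using only $\mathrm{Sym}_n$, or only $\mathrm{Sym}_m$, gives the *row* and *column orbit size*.

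### The theorem

Let $I$ be a set of pairs $(n,m)$. For a family $(p_{n,m})_{(n,m)\in I}$ of polynomials, consider three conditions.

- **(T)** There is a constant $w$ with $p_{n,m}\in\mathfrak T^w_{n,m}$ for all $(n,m)\in I$.
- **(O)** The $p_{n,m}$ have symmetric circuits of orbit size polynomial in $n+m$.
- **(O′)** The $p_{n,m}$ have symmetric circuits of row orbit size polynomial in $n$ and column orbit size polynomial in $m$.

Call $I$ *balanced* if there is a constant $c$ such that every $(n,m)\in I$ satisfies
$$\min(n,m)\le c\qquad\text{or}\qquad\max(n,m)\le\min(n,m)^c .$$
This includes square matrices and all polynomially related dimensions.

> **Theorem 1.**
>
> (a) For every $I$, conditions (T) and (O′) are equivalent, and they imply (O).
>
> (b) If $I$ is balanced, then (T) and (O) are equivalent.
>
> (c) If $I$ is not balanced, then some family satisfies (O) but not (T).

The main theorem of Dawar, Pago and Seppelt [1, Theorem 1.1] states (T) ⇔ (O) with $I$ the set of all pairs. By (c), **the implication (O) ⇒ (T) is false when read literally**. The proof in [1] passes from a bound polynomial in $n+m$ to bounds $\binom nk$ and $\binom mk$ on the row and column orbits, so what it really uses is (O′). Part (a) is the theorem under that reading, for all $n$ and $m$. Part (b) is the literal statement on every index set where it is true.

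### Previous proofs

The hard direction, from circuits to treewidth, has two stages in [1].

1. *Every gate has a small support.* This is imported from Dawar and Wilsenach [4]. It rests on the theorem that a subgroup of small index in $\mathrm{Sym}_n$ contains a large alternating group. Earlier support theorems use the sunflower lemma [5] or estimates for supporting partitions [6].
2. *Small supports give small treewidth.* For this, [1] develops a calculus of labelled graphs with restricted sums, products and restricted products. Products are handled by Möbius inversion on the partition lattice. The calculus is applied to each orbit of children of a gate, after comparing their minimal supports. Supports of size $w$ give bags of size $2w$.

Dwivedi, Pago and Seppelt [2] refined this argument to treat formulas and skew circuits. Dawar, Dwivedi, Pago and Seppelt [3] recently proved a depth-sensitive, non-asymptotic characterisation for square matrices. It subsumes the square case of Theorem 1 and replaces the main technical lemma of [1, 2]. I have not seen the proof of that replacement, and I claim no priority over [3] for the algebraic step below.

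### What is new

Both stages are proved here in full.

- The first stage becomes a halving argument and one binomial estimate (Lemma 2). It needs no structure theory of permutation groups.
- The second stage becomes one closure lemma (Lemma 3) and one identity, equation (2). Children are never split into orbits, minimal supports are never compared, and no product operator on labelled graphs is needed.
- The factor $2$ of [1] disappears: supports of size $w$ correspond exactly to bags of size $w$, for all $n,m$ and $w\ge2$ (Proposition 4).
- The rectangular case is corrected and settled by Theorem 1.

The ingredients are classical. Halving is the usual way to find teaching sets in learning theory (see [7]). The plan of finding a support of size below $n/2$ and then shrinking it is due to Blass, Gurevich and Shelah [5]. Averaging and power sums go back to Noether's work on invariants [8]. Gluing algebras and linear independence of homomorphism counts are treated in [9], and dynamic programming for homomorphism counts in [10].

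## 2. Circuits as terms

A *term* is a variable, a rational constant, or an operation ($+$ or $\times$) together with a finite multiset of terms, its *children*. A term $t$ has a polynomial $\operatorname{val}(t)$ as its value, and counts as one of its own subterms. The group $\Gamma$ acts on terms by renaming variables, and $\operatorname{val}(\pi t)=\pi\operatorname{val}(t)$. A term is *invariant* if $\Gamma$ fixes it.

Each gate $g$ of a symmetric circuit unfolds into a term $t_g$. If an automorphism $\sigma$ extends $\pi$, then $t_{\sigma g}=\pi t_g$ by induction. So the output unfolds into an invariant term, and the orbits of its subterms are no larger than those of the corresponding gates.

Conversely, the distinct subterms of an invariant term form a symmetric circuit. An internal gate of this circuit is determined by its operation and its children. Hence $t\mapsto\pi t$ is the only automorphism extending $\pi$, and the orbits of gates are the orbits of subterms.

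The same holds for row and column orbits. We may therefore work with invariant terms throughout.

For $S\subseteq U$, let $\Gamma_S$ be the subgroup fixing $S$ pointwise. We call $S$ a *support* of $t$ if $\Gamma_S$ fixes $t$. A *row support* is a set $S\subseteq[n]$ whose pointwise stabiliser in $\mathrm{Sym}_n$ fixes $t$. Column supports are defined likewise. The union of a row support and a column support is a support. If $S$ is a support of $t$, of any of these kinds, then $\pi S$ is one of $\pi t$.

## 3. Small orbits give small supports

> **Lemma 2.** Let $k\ge1$, and let $n$ be so large that $k^2\log_2n<n/2$ and $n^k<\binom n{k+1}$. If every subterm of $t$ has a $\mathrm{Sym}_n$-orbit of size at most $n^k$, then $t$ has a row support of size at most $k$. The same holds for columns.

*Proof.* We use induction on $t$. Variables and constants are clear. Otherwise, let $O$ be the $\mathrm{Sym}_n$-orbit of $t$. Every child of a member of $O$ is a translate of a child of $t$, so it has a row support of size at most $k$.

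*Step 1: a support of size less than $n/2$.* Start with all members of $O$ as candidates. While two or more candidates remain, choose a term whose multiplicity as a child is not the same in all of them. Group the candidates by this multiplicity and keep a smallest nonempty group.

Each round at least halves the number of candidates. After $r\le k\log_2n$ rounds, with chosen terms $s_1,\dots,s_r$, a single candidate $t'$ remains. No other member of $O$ has the same multiplicities of $s_1,\dots,s_r$ as $t'$.

Each $s_i$ is a child of some member of $O$. Choose a row support of size at most $k$ for each, and let $S$ be their union. Then $|S|\le kr<n/2$. If $\pi\in\mathrm{Sym}_n$ fixes $S$ pointwise, it fixes every $s_i$. So $s_i$ has the same multiplicity in $\pi t'$ as in $t'$, which forces $\pi t'=t'$. Thus $S$ is a row support of $t'$.

*Step 2: shrinking it.* Call rows $i,j$ equivalent if $i=j$ or the transposition $(i\,j)$ fixes $t'$. This is an equivalence relation, because $(i\,l)=(i\,j)(j\,l)(i\,j)$ for distinct $i,j,l$. All rows outside $S$ are equivalent, so there is a unique class $K$ with $|K|>n/2$. Transpositions generate $\mathrm{Sym}(K)$, so $[n]\setminus K$ is a row support of $t'$. Let $\ell<n/2$ be its size.

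The same construction applied to $\pi t'$ gives the class $\pi K$. So $\pi t'$ determines $\pi K$, and
$$\binom n\ell\le|O|\le n^k<\binom n{k+1}.$$
Binomial coefficients increase up to $n/2$, so $\ell\le k$. Since $t$ is a translate of $t'$, it also has a row support of size at most $k$. ∎

## 4. Supports are bags

Fix $n$, $m$ and $w\ge2$. Let $S\subseteq U$ with $|S|\le w$. An *$S$-pattern* is a pattern $F$ with $V(F)\cap U=S$, with rows and columns on their proper sides, that has a $w$-decomposition in which $S$ is a bag. Put
$$\hom^S_F=\sum_{\substack{h\colon V(F)\to U\\ h|_S=\mathrm{id}}}x^h,$$
and let $A_S$ be the span of these polynomials. An empty bag can be attached to any decomposition, so $A_\emptyset=\mathfrak T^w_{n,m}$. Finally, let
$$E_Sf=\frac1{|\Gamma_S|}\sum_{\pi\in\Gamma_S}\pi f .$$

> **Lemma 3.** Let $S,T\subseteq U$ have size at most $w$.
>
> (i) $A_S$ contains $1$ and is closed under multiplication.
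>
> (ii) If $f\in A_T$, then $E_Sf\in A_S$.

*Proof.* (i) The edgeless pattern on $S$ gives $1$. Given two $S$-patterns, rename vertices so that they share only $S$, and take their union, adding edge multiplicities. Joining the two bags $S$ by a tree edge shows that the union is an $S$-pattern. Its polynomial is the product of the two given polynomials.

(ii) By linearity, assume $f=\hom_F^T$. Add the elements of $S\setminus T$ to $F$ as isolated vertices, and attach a new bag $S$ to the bag $T$. Call the resulting pattern $F'$, and put $W=S\cup T$. For $\pi\in\Gamma_S$ we have
$$\pi f=\sum_{\substack{h\colon V(F')\to U\\ h|_W=\pi|_W}}x^h .$$
As $\pi$ ranges over $\Gamma_S$, the restriction $\pi|_W$ ranges over the injections $W\to U$ that fix $S$ pointwise, each equally often. So $E_Sf$ is a rational multiple of
$$\sum_{\substack{h\colon V(F')\to U\\ h|_S=\mathrm{id}}}x^h\prod_{\{u,v\}}\bigl(1-\mathbf 1[h(u)=h(v)]\bigr),\tag{1}$$
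where the product runs over pairs of distinct elements of $W$ on the same side.

Expand the product. Up to sign, each summand is the sum of $x^h$ over the maps $h$ that fix $S$ pointwise and satisfy some set of equations $h(u)=h(v)$ with $u,v\in W$. If these equations force two elements of $S$ to coincide, the summand is $0$. Otherwise it is $\hom^S_{F''}$, where $F''$ arises from $F'$ by merging the equated vertices and keeping all edges. Here the vertices of $S$ keep their names, and all others receive names outside $U$.

It remains to see that $F''$ is an $S$-pattern. Perform the same merges in the bags. No bag grows, and $S$ is still a bag. Every vertex involved in a merge lies in one of the two adjacent bags $S$ and $T$. So the bags containing a merged vertex still form a subtree. ∎

> **Proposition 4.** Let $w\ge2$. A polynomial lies in $\mathfrak T^w_{n,m}$ if and only if it is the value of an invariant term in which every subterm has a support of size at most $w$.

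*Proof of "if".* We show by induction that $\operatorname{val}(t)\in A_S$ for every subterm $t$ and every support $S$ of $t$ with $|S|\le w$. Taking the whole term and $S=\emptyset$ then gives the claim.

Constants lie in $A_S$. A variable $x_{ij}$ lies in $A_{\{i,j\}}$, by the pattern with one edge. If $S$ supports it, then $x_{ij}=E_Sx_{ij}\in A_S$ by Lemma 3(ii).

Otherwise, let $f_1,\dots,f_d$ be the values of the children of $t$, listed with multiplicity. By induction, each $f_i$ lies in some $A_{T_i}$ with $|T_i|\le w$. By Lemma 3(i), so do its powers. The group $\Gamma_S$ fixes the multiset of children, so it fixes each power sum $P_r=f_1^r+\dots+f_d^r$. By Lemma 3(ii),
$$P_r=E_SP_r=\sum_{i=1}^dE_S(f_i^{\,r})\in A_S.\tag{2}$$

If $t$ is a sum, its value is $P_1$. If $t$ is a product, its value is $e_d$, where $e_r$ is the $r$-th elementary symmetric polynomial in $f_1,\dots,f_d$. Newton's identities state that
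$$e_0=1,\qquad e_r=\frac1r\sum_{l=1}^r(-1)^{l-1}e_{r-l}P_l\quad(1\le r\le d).$$
So $e_d\in A_S$ by (2) and Lemma 3(i).

*Proof of "only if".* Taking linear combinations of invariant terms adds only invariant subterms. So it suffices to treat a single $\hom_F$, which we do by the usual dynamic programme.

Root a $w$-decomposition of $F$, with bags $B_z$. Let $J_z$ be the intersection of $B_z$ with its parent's bag, and let $J_z=\emptyset$ at the root. Assign each edge of $F$ to one node whose bag contains it. For $g\colon J_z\to U$ and $h\colon B_z\to U$, define terms
$$\Sigma(z,g)=\sum_{\substack{h\colon B_z\to U\\ h|_{J_z}=g}}\Pi(z,h),\qquad
\Pi(z,h)=1\cdot\prod_{ab\text{ assigned to }z}x_{h(a)h(b)}\cdot\prod_{y\text{ child of }z}\Sigma(y,h|_{J_y}),$$
reading each right-hand side as a single operation.

A vertex that occurs at or below $y$ either lies in $J_y$ or occurs nowhere else in the tree. By induction, the value of $\Sigma(z,g)$ is therefore the sum, over all extensions of $g$ to the vertices occurring at or below $z$, of the product of the variables of the edges assigned at or below $z$. At the root this is $\hom_F$.

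Also by induction, $\pi\Sigma(z,g)=\Sigma(z,\pi\circ g)$ and $\pi\Pi(z,h)=\Pi(z,\pi\circ h)$. So these terms are supported by the images of $g$ and $h$, which have size at most $w$, and the term $\Sigma$ at the root is invariant. Variables and constants have supports of size at most $2$. ∎

## 5. Proof of Theorem 1(a) and (b)

**(T) implies (O) and (O′).** We may assume $w\ge2$, and take the terms given by Proposition 4. If $S$ supports $t$, then $\pi t$ depends only on $\pi|_S$. So the orbits, row orbits and column orbits have size at most $(n+m)^w$, $n^w$ and $m^w$, respectively.

**(O′) implies (T).** Pass to terms, and choose $k\ge1$ such that all row orbits have size at most $n^k$ and all column orbits have size at most $m^k$. Choose $n_0\ge k$ such that the two inequalities in Lemma 2 hold for all $n\ge n_0$.

Every subterm has a row support of size at most $n_0$: use Lemma 2 if $n\ge n_0$, and take all of $[n]$ otherwise. The same holds for columns. Proposition 4 gives $p_{n,m}\in\mathfrak T^{2n_0}_{n,m}$ for all $(n,m)\in I$.

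**(O) implies (O′) when $I$ is balanced.** Pass to terms with orbits of size at most $(n+m)^d$, for a constant $d$. By symmetry assume $n\le m$. The group is trivial if $m=1$, so assume $m\ge2$. Then all orbits, and in particular all column orbits, have size at most $m^{2d}$. Row orbits have size at most $n!\le n^c$ if $n\le c$, and at most $m^{2d}\le n^{2cd}$ otherwise. ∎

This completes the proof of the characterisation. It works unchanged over any field of characteristic zero.

## 6. Proof of Theorem 1(c)

This section is needed only to show that the correction is necessary.

> **Lemma 5.** If $n,m\ge q^2$, then $\hom_{K_{q,q}}\notin\mathfrak T^q_{n,m}$.

*Proof.* Suppose that $\hom_{K_{q,q}}$ is a linear combination of polynomials $\hom_F$ with $F$ of treewidth less than $q$. Keep only the homogeneous part of degree $q^2$. Delete all isolated vertices, which merely rescales each $\hom_F$. Since $K_{q,q}$ has treewidth $q$, we obtain a nontrivial linear relation among the polynomials of pairwise non-isomorphic patterns with $q^2$ edges and no isolated vertices.

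Among the patterns with nonzero coefficient, let $F$ have the most vertices. It has at most $q^2$ vertices on each side, so there is an injective $h\colon V(F)\to U$. Suppose that $x^h=x^{h'}$ for some $h'\colon V(F')\to U$, where $F'$ also has nonzero coefficient. Then $h'$ has the same image as $h$. By the choice of $F$, the map $h'$ is injective, and comparing exponents gives $F'\cong F$. So the monomial $x^h$ does not cancel, a contradiction. ∎

Now let $I$ be unbalanced. We can choose distinct pairs $(n_q,m_q)\in I$, for $q=1,2,\dots$, with
$$\min(n_q,m_q)\ge q^2\qquad\text{and}\qquad\max(n_q,m_q)\ge\min(n_q,m_q)^q .$$
If $I$ consists of all pairs, $(q^2,q^{2q})$ will do. Let $p_{n_q,m_q}=\hom_{K_{q,q}}$, and let all other members of the family be $0$. By Lemma 5, condition (T) fails.

To check (O), write $(n,m)=(n_q,m_q)$ and assume by symmetry that $n\le m$. Then
$$\hom_{K_{q,q}}=\sum_{i_1,\dots,i_q\in[n]}\Bigl(\sum_{j\in[m]}x_{i_1j}\cdots x_{i_qj}\Bigr)^q .$$
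The right-hand side is an invariant term, and each subterm is supported by at most $q$ rows and one column. Its orbit size is therefore at most $n^qm\le m^2$, so (O) holds. ∎

## References

1. A. Dawar, B. Pago, T. Seppelt. *Symmetric algebraic circuits and homomorphism polynomials.* ITCS 2026. arXiv:2502.06740.
2. P. Dwivedi, B. Pago, T. Seppelt. *Lower bounds in algebraic complexity via symmetry and homomorphism polynomials.* STOC 2026. arXiv:2601.09343.
3. A. Dawar, P. Dwivedi, B. Pago, T. Seppelt. *Depth hierarchies for symmetric algebraic circuits.* arXiv:2611.23541, 2026.
4. A. Dawar, G. Wilsenach. *Symmetric arithmetic circuits.* ICALP 2020; journal version 2025.
5. A. Blass, Y. Gurevich, S. Shelah. *Choiceless polynomial time.* Annals of Pure and Applied Logic 100 (1999). arXiv:math/9705225.
6. M. Anderson, A. Dawar. *On symmetric circuits and fixed-point logics.* Theory of Computing Systems 60 (2017). arXiv:1401.1125.
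7. S. Moran, A. Shpilka, A. Wigderson, A. Yehudayoff. *Teaching and compressing for low VC-dimension.* arXiv:1502.06187, 2015.
8. E. Noether. *Der Endlichkeitssatz der Invarianten endlicher Gruppen.* Mathematische Annalen 77 (1916).
9. L. Lovász. *Large Networks and Graph Limits.* American Mathematical Society, 2012.
10. J. Díaz, M. Serna, D. M. Thilikos. *Counting H-colorings of partial k-trees.* Theoretical Computer Science 281 (2002).
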